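\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Short Tops and Semistable Resolutions without Base Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
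A top is a lattice polytope which describes a degenerating family of Calabi-Yau
hypersurfaces. Davis et al.\ showed that a short top of dimension $k\le 5$ gives a
semistable degeneration, provided that a crepant toric model of the total space is
smooth. We determine how far the dimension bound and the smoothness hypothesis can be
removed. All $k$-dimensional short tops with $s$-dimensional summit admit semistable
resolutions, with no base change, if and only if $k\le 4$, or $s\le 1$, or
$(k,s)=(5,2)$. In these cases one may prescribe any toric resolution of the general
fiber. For Calabi-Yau threefolds we give a criterion for each individual top: a
semistable resolution exists if and only if the top is short and the three-skeleton of
its summit has a unimodular triangulation. We also exhibit a five-dimensional short top
which has a semistable resolution, but has no smooth model with trivial canonical
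bundle after any base change.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tops and their fans}

Let $N_0$ be a lattice of rank $k-1\ge 2$, and put $N=N_0\oplus\Z$. We denote the dual
lattices by $M_0$ and $M$, and call the last coordinate $h$ on $N_\R$ the \emph{height}.
The polar of a polytope $P$ is $P^\circ=\{m:\langle m,\cdot\rangle\ge-1\text{ on }P\}$.
A lattice polytope is \emph{reflexive} if its polar is a lattice polytope too.

\begin{definition}
A \emph{top} is a $k$-dimensional lattice polytope $\Diamond\subset\{h\ge0\}$ such that
$\Delta=\Diamond\cap\{h=0\}$ is reflexive in $N_0$, and every other facet has an
equation $\langle m,\cdot\rangle=-1$ with $m\in M$. The top is \emph{short} if $h\le1$
on it. In that case
\[\Diamond=\Diamond(\Delta,S):=\conv(\Delta\times\{0\},\,S\times\{1\})\]
for a lattice polytope $S$, the \emph{summit}. We write $s=\dim S$.
\end{definition}

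The \emph{$j$-skeleton} $S^{(j)}$ is the complex of faces of $S$ of dimension at most
$j$. It includes $S$ if $s\le j$. A triangulation of $S^{(j)}$ means a compatible
lattice triangulation of these faces. It is \emph{unimodular} if every simplex has
normalized volume one, and \emph{regular} if a single assignment of weights to the
lattice points induces it on every face.

The \emph{generators} of a cone or fan are the primitive vectors on its rays. A vector
or cone is \emph{horizontal} if it lies in $\{h=0\}$, and the other generators are
\emph{vertical}. We write $\sigma_0=\sigma\cap\{h=0\}$ for a cone $\sigma$, and
$\Sigma_0$ for the horizontal part of a fan $\Sigma$.

\begin{definition}
A fan in $N_\R$ is \emph{short} if it is simplicial and all its generators have height
$0$ or $1$. It is \emph{semistable} if it is short and smooth.
\end{definition}

Let $\Pi$ be the fan over the faces of $\Diamond$ which avoid the origin. Let $\psi$ be
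the function which equals $1$ on these faces and is linear on each cone. Then $\psi$
takes integer values at lattice points, and $\Diamond=\{\psi\le1\}$. We will work with
the subfan $\Pi'$ formed by the horizontal cones of dimension at most $k-2$ and the
other cones of dimension at most $k-1$.

\subsection{Hypersurfaces and their resolutions}

The height defines a function $t$ on the toric variety $V_\Pi$. A Laurent polynomial
$F$ with exponents in $\Diamond^\circ$ defines an anticanonical hypersurface. Let $X$
be the part of this hypersurface over a small disk $D$ around $t=0$, which we shrink
when necessary. We always assume that $X$ is \emph{nondegenerate}: its intersection with
each torus orbit $O_\sigma$ is empty or smooth of codimension one. General coefficients
have this property. Then $X$ is normal, irreducible, and projective over $D$, and its
canonical bundle is trivial (cf.~\cite{Bat}).

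Suppose $\sigma\in\Pi$ is not horizontal. The Newton polytope of $X\cap O_\sigma$ is the
dual face of $\Diamond^\circ$, which has the same dimension as $O_\sigma$. Thus
$X\cap O_\sigma$ is empty if $\dim\sigma=k$, finite and nonempty if $\dim\sigma=k-1$,
and nonempty and connected if $\dim\sigma\le k-2$ \cite{DK}. By properness, we may
assume $X\subset V_{\Pi'}$.

\begin{definition}
A \emph{smooth model} of $X$ is a complex manifold $Y$, proper over $D$, which is
bimeromorphic to $X$ over $D$. It is a \emph{semistable model} if the fiber $Y_0$ is a
reduced divisor with simple normal crossings. It is a \emph{semistable resolution} if,
in addition, $Y\to X$ is a morphism.
\end{definition}

For a subdivision $\Sigma$ of $\Pi'$, the preimage $X_\Sigma\subset V_\Sigma$ of $X$ is
again transverse to the orbits. If $\Sigma$ is semistable, then $t$ is locally a product
of distinct coordinates, so $X_\Sigma$ is a semistable resolution. Over the punctured
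disk $D^*$, the family $X_\Sigma$ depends only on $R=\Sigma_0$, and we denote it by
$X_R$. We call a smooth subdivision $R$ of $\Pi'_0$ a \emph{fiber fan}. It is
\emph{crepant} if its generators lie in $\Delta$, and then the fibers of $X_R$ are smooth
Calabi-Yau varieties of dimension $k-2$.

Candelas and Font introduced tops in \cite{CF}, and Bouchard and Skarke classified them
in dimension three in \cite{BS}. Davis, Doran, Gewiss, Novoseltsev, Skjorshammer,
Syryczuk, and Whitcher proved that a short top with $k\le5$ gives a semistable
degeneration whenever the hypersurface attached to a maximal simplicial refinement of
$\Pi$ is smooth \cite[Theorem 2.2]{Short}. This hypothesis is automatic for $k\le4$.
In general, the theorem of Knudsen, Mumford, and Waterman supplies a semistable
resolution after a base change \cite{KKMS}. Its combinatorial content is that some
dilation of any lattice polytope has a unimodular triangulation. Kantor and Sarkaria,
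and later Santos and Ziegler, found explicit dilation factors in dimension three
\cite{KS,SZ}.

In this paper we allow no base change and assume nothing about smoothness. We find all
pairs $(k,s)$ for which shortness alone guarantees a semistable resolution, and for $k=5$
we characterize the tops which have one. Our construction has two stages. The first
resolves the total space while blowing up the general fiber freely. The second restores
the general fiber without losing semistability.

\section{Short tops and semistable resolutions}

\begin{theorem}\label{T:main}
Let $k\ge3$ and $0\le s\le k-1$.
\begin{enumerate}
\item Suppose that $k\le4$, or $s\le1$, or $(k,s)=(5,2)$. For every $k$-dimensional
short top with $s$-dimensional summit and every fiber fan $R$, the hypersurface $X$ has
a semistable resolution which agrees with $X_R$ over $D^*$. For a suitable $R$, the
resolution may be taken projective over $D$.
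\item For every other pair $(k,s)$, there is a $k$-dimensional short top with
$s$-dimensional summit which has a crepant fiber fan, and for which $X$ has no
semistable resolution.
\end{enumerate}
\end{theorem}

For threefolds we can say which individual tops have a semistable resolution.

\begin{theorem}\label{T:five}
For a five-dimensional top $\Diamond$, the following are equivalent.
\begin{enumerate}
\item $X$ has a semistable resolution.
\item $\Diamond$ is short, and $S^{(3)}$ has a unimodular triangulation.
\item For every fiber fan $R$, there is a semistable resolution of $X$ which agrees
with $X_R$ over $D^*$.
\end{enumerate}
If the triangulation in (2) is regular, as we may arrange when $s\le2$, then $X$ has a
projective semistable resolution whose general fiber is a smooth Calabi-Yau threefold.
\end{theorem}

We prove the two parts of Theorem~\ref{T:main} in Sections~\ref{S:construct}
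and~\ref{S:obstruct}, and Theorem~\ref{T:five} in Section~\ref{S:three}.

\begin{remark}
The existence of a semistable resolution for $k\le4$ is due to \cite{Short}, where the
total spaces have trivial canonical bundle. Ours need not, and
Proposition~\ref{P:models} shows that this is unavoidable already for $(k,s)=(5,1)$.
The resolutions excluded by the two theorems are not assumed to be toric or projective.
We do not claim projectivity for an arbitrary prescribed fiber fan.
\end{remark}

The next lemma will let us recognize short tops.

\begin{lemma}\label{L:top}
Let $\Delta$ be reflexive and let $S$ be a lattice polytope. Then $\Diamond(\Delta,S)$ is
a top if and only if the domains of linearity of $m\mapsto\min_S\langle m,\cdot\rangle$
on $\Delta^\circ$ are lattice polytopes. In this case the normalized base change of $X$
by $t=\tau^d$ is a nondegenerate hypersurface for the top $\Diamond(\Delta,dS)$.
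\end{lemma}

\begin{proof}
The facets other than $\Delta$ correspond to the vertices of
\[\Diamond(\Delta,S)^\circ=\{(m,j):m\in\Delta^\circ,\ j+1\ge-\min\nolimits_S\langle m,\cdot\rangle\}.\]
This gives the criterion, which is unchanged by dilating $S$. The polynomial
$\tau^{d-1}F|_{t=\tau^d}$ is obtained by multiplying $j+1$ by $d$ in each exponent
$(m,j)$, so its exponents lie in $\Diamond(\Delta,dS)^\circ$. The bounded faces of both
polars project by lattice isomorphisms onto the same cells of $\Delta^\circ$. The
equations on the orbits over $0$ are therefore unchanged.
\end{proof}

\section{Constructing semistable fans}\label{S:construct}

\subsection{Thin fans}

Let $\sigma$ be a cone of a short fan, with vertical generators $x_1,\dots,x_r$. Expand
each vector of $N\cap\spn\sigma$ in the generators of $\sigma$, and record the
coefficients of the $x_i$ modulo $\Z$. We obtain a finite group
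$\Gamma_\sigma\subset(\Q/\Z)^r$. Its \emph{support} is the set of $x_i$ whose coordinate
is not identically zero. Heights are integers, so the coordinates of each element sum
to zero. Hence, if the support is a pair $\{x,y\}$, the coefficient of $x$ maps
$N\cap\spn\sigma$ onto $\frac1q\Z$, where $q=|\Gamma_\sigma|$. If $\Gamma_\sigma=0$ and
$\sigma_0$ is smooth, then $\sigma$ is smooth.

\begin{definition}
A short fan is \emph{thin} if every cone without horizontal generators is smooth, and
the support of every $\Gamma_\sigma$ has at most two elements.

A \emph{wedge} is a four-dimensional cone with generators $x,y$ of height $1$ and $z,w$
of height $0$, such that $y-x$ and $w-z$ are primitive, and the sum of the coefficients
of $z$ and $w$ is an integer for every lattice vector in its span.
\end{definition}

The following use of generic weights is standard; compare \cite{AR}.

\begin{lemma}\label{L:start}
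Let $\Diamond$ be short, and let $\mathcal T$ be a unimodular triangulation of
$S^{(k-2)}$. If $s\le1$ or $k\le5$, then $\Pi'$ has a thin subdivision with generators in
$\Diamond$, which is projective if $\mathcal T$ is regular. If $k\le5$, all its singular
cones are wedges.
\end{lemma}

\begin{proof}
Choose weights on the lattice points of $\partial\Delta$ which induce, on every proper
face, a triangulation using all its lattice points. We may take the weights linearly
independent over $\Q$. Give the lattice points at height $1$ weight zero, and form the
induced regular subdivision of each cone of $\Pi'$.

A cell is spanned by the points at which the weights agree with a linear function
bounding them below. Its vertical points, if any, are the lattice points of a face $G$
of $S$. A rational linear relation among the points of the cell also holds among their
weights, so it involves no horizontal point. The cell is thus the direct sum of the cone
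over $G$ and a horizontal simplicial cone. Subdivide the first summand by $\mathcal T$.
We obtain a short fan, projective over $\Pi'$ if $\mathcal T$ is regular, in which the
cones without horizontal generators are smooth. If $s\le1$, each cone has at most two
vertical generators, so the fan is thin.

Let $k\le5$. Each cone lies over a simplex in $\{\psi=1\}$ of dimension at most three
with no lattice points other than its vertices. Such simplices are unimodular in
dimension at most two. A singular cone therefore has four generators and smooth facets,
and it is not horizontal, by the definition of $\Pi'$. The vertical coefficients of a
lattice vector sum to the integer $h$, and the horizontal ones to the integer $\psi-h$.
So a cone with exactly one generator of either kind is smooth. The remaining singular
cones are wedges, and the fan is thin.
\end{proof}

A simplicial subdivision of $\Sigma_0$ extends to a short fan $\Sigma$: we join the
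vertical generators of each $\sigma$ to the cones which subdivide $\sigma_0$. We call
this a \emph{horizontal subdivision}. It does not change the coefficients of vertical
generators, so it replaces each $\Gamma_\sigma$ by subgroups and preserves thinness.

\begin{algorithm}\label{A:thin}\hfill
\begin{description}
\item[Input] A thin fan $\Sigma$.
\item[Output] A short fan, obtained from $\Sigma$ by star subdivisions, in which every
$\Gamma_\sigma$ is zero.
\item[Procedure] While some $\Gamma_\sigma$ is nonzero, let $\{x,y\}$ be its support, and
do the following.
\begin{itemize}
\item Let $L$ be the fan of horizontal cones $\rho$ with $\cone(x,y)+\rho\in\Sigma$. It
maps bijectively to a fan in the lattice $\overline N=N/(\Z x+\Z y)$. Resolve this image
by star subdivisions, and make the corresponding horizontal star subdivisions of
$\Sigma$.
\item For each generator $e$ of the new $L$, lift the primitive vector of $\overline N$
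on the image of $\R_{\ge0}e$ to the unique lattice point
\[p_e=\lambda_ex+(1-\lambda_e)y+\mu_ee,\qquad 0\le\lambda_e<1,\quad\mu_e>0.\]
\item Star subdivide, in any order, at all $p_e$ with $\lambda_e\ne0$.
\end{itemize}
\end{description}
\end{algorithm}

\begin{proposition}\label{P:thin}
Algorithm~\ref{A:thin} preserves thinness and terminates.
\end{proposition}

\begin{proof}
For each pair occurring as a support, record the largest order of a group with that
support. Let $q$ be the number recorded for $\{x,y\}$. Horizontal subdivisions do not
increase any of these numbers.

Consider the subdivision at $p=p_e$, and write $\lambda=\lambda_e$ and $\mu=\mu_e$. Note
that $h(p)=1$. The cones affected are the $\sigma$ containing $\cone(x,y,e)$. Since
$p\in\sigma$, the support of $\Gamma_\sigma$ is $\{x,y\}$. Put $q'=|\Gamma_\sigma|\le q$,
so that $\lambda=j/q'$ with $0<j<q'$. Let $v\in N\cap\spn\sigma$ have coefficients
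$\alpha$ at $x$ and $\gamma$ at $e$. Its coefficients at the vertical generators other
than $x,y$ are integers, and they are the same in each of the three cones which replace
$\sigma$.

In the cone where $p$ replaces $x$, the coefficient of $p$ is
$\alpha/\lambda\in\frac1j\Z$. The group has support in $\{p,y\}$ and order $j<q$.
Likewise, where $p$ replaces $y$, the group has support in $\{x,p\}$ and order $q'-j<q$.

In the cone where $p$ replaces $e$, the coefficient of $p$ is $\gamma/\mu$. This is an
integer. Indeed, after subtracting integer multiples of the other vertical generators
we have $v\in\spn(x,y,\sigma_0)$, and $\gamma/\mu$ is a coordinate of the image of $v$
with respect to the generators of a smooth cone in $\overline N$. The new coefficient of
$x$ is $\alpha-\lambda\gamma/\mu\in\frac1{q'}\Z$. So this group has support in $\{x,y\}$
and order at most $q$.

The vectors $x,y,p$ form a basis of $N\cap\spn(x,y,e)$. Hence the new cones without
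horizontal generators are smooth, and the fan remains thin. The fan $L$ simply loses
the cones containing $e$, so its image remains smooth.

At the end of the pass, every generator $e$ of $L$ has $\lambda_e=0$, and hence
$\mu_ee=p_e-y\in N$. For $\rho\in L$, the vectors $\mu_ee$ with $e\in\rho$, together with
$x$ and $y$, form a basis of $N\cap\spn(x,y,\rho)$. Thus $\{x,y\}$ is no longer a support.
The pass has deleted an entry $q$ from our finite list of numbers, increased no other
entry, and added only entries smaller than $q$. This cannot continue forever.
\end{proof}

\subsection{Restoring the general fiber}

Algorithm~\ref{A:thin} changes the horizontal fan. We now show how to undo such changes,
one blowup at a time.

\begin{proposition}\label{P:down}
Let $\Phi$ be a fan in $\{h\ge0\}$, and let $R$ be a smooth subdivision of $\Phi_0$. Let
$R'$ be the star subdivision of $R$ at $c=a+b$, where $a,b$ generate a two-dimensional
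cone of $R$. If $\Phi$ has a semistable subdivision with horizontal part $R'$, then it
has one with horizontal part $R$.
\end{proposition}

We would like to replace $c$ by $b$ in every cone, but the result need not be a fan
unless we first prepare the subdivision. An \emph{elementary subdivision} of a
semistable fan is the star subdivision at $x+e$, where a vertical generator $x$ and a
horizontal generator $e$ span a cone. It preserves semistability and the horizontal part.

Extend $R$ to a complete smooth fan $\widehat R$ in $N_0$, by completing it \cite{EI} and
resolving the singular cones. If $\sigma$ belongs to a fan with horizontal part $R'$, let
$\kappa(\sigma)$ be the smallest cone of $\widehat R$ containing $\sigma_0$.

For $\rho\in\widehat R$, the cones containing $\rho$ define a complete smooth fan modulo
$\spn\rho$. Let $P_\rho$ be the group of integral piecewise linear functions on that fan,
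pulled back to $(N_0)_\R$. Call a generator $r\notin\rho$ \emph{adjacent} to $\rho$ if
$\rho+\R_{\ge0}r\in\widehat R$. The group $P_\rho$ has a basis of functions $\delta_r$
indexed by the adjacent generators, where $\delta_r$ is $1$ at $r$ and $0$ at the others.
We say a function on $N_\R$ is \emph{$\rho$-admissible} if it is linear on the cones of
some complete fan, integer-valued on $N$, and invariant under translation by $\spn\rho$.

\begin{lemma}\label{L:lift}
Let $\Sigma$ be a semistable fan with $\Sigma_0=R'$, and let $\rho\in\widehat R$. Each of
the following holds after suitable elementary subdivisions of $\Sigma$.
\begin{enumerate}
\item A given $\phi\in P_\rho$ has a $\rho$-admissible extension which is linear on every
$\sigma\in\Sigma$ with $\kappa(\sigma)\supset\rho$.
\item For a given $r$ adjacent to $\rho$, there is a $\rho$-admissible $\zeta$ with
$\zeta(v+\lambda r)=\zeta(v)+\lambda$ for all $v\in N_\R$ and $\lambda\in\R$, such that
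$\max(\zeta,0)$ extends $\delta_r$. On every $\sigma\in\Sigma$ with
$\kappa(\sigma)\supset\rho$, the function $\max(\zeta,0)$ is linear and vanishes at the
vertical generators.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma'\subset\sigma$ then $\kappa(\sigma')\subset\kappa(\sigma)$, so the linearity
in (1) survives further elementary subdivisions. Thus (2), applied to each adjacent $r$
in turn, implies (1) for $\rho$. For maximal $\rho$ there is nothing to prove. By
descending induction, it suffices to deduce (2) from (1) for $\rho'=\rho+\R_{\ge0}r$.

Choose $m\in M$ which vanishes on $\rho$ and is $1$ at $r$. On the cones containing
$\rho'$, the function $\delta_r-m$ agrees with some $\phi\in P_{\rho'}$. We claim that
\begin{equation}\label{E:max}
\delta_r=\max(m+\phi,0)\quad\text{on }(N_0)_\R .
\end{equation}
By completeness, every vector is congruent modulo $\spn\rho$ to some $u+\lambda r$ with
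$\lambda\in\R$, where $u$ lies in a cone containing $\rho'$ and has coefficient zero at
$r$. The value of $m+\phi$ there is $\lambda$, and so is the value of $\delta_r$ if
$\lambda\ge0$. Conversely, a vector with $\delta_r>0$ is congruent to a point of a cone
containing $\rho'$, and so has $m+\phi>0$. This proves \eqref{E:max}.

Apply (1) to obtain an extension $\tilde\phi$ of $\phi$, and put
\[\zeta=m+\tilde\phi-Ch\]
for a large integer $C$. This function is $\rho$-admissible, it has the required
behavior in the direction $r$, and $\max(\zeta,0)$ extends $\delta_r$.

Suppose $\kappa(\sigma)$ contains $\rho$ but not $r$. Then $m+\phi\le0$ on $\sigma_0$, by
\eqref{E:max}. The function $m+\tilde\phi$ is Lipschitz, and on $\sigma$ the distance to
$\sigma_0$ is at most a constant times $h$. So $\zeta\le0$ on $\sigma$ for large $C$.

Suppose instead that $\kappa(\sigma)\supset\rho'$. Then $\zeta$ is linear on $\sigma$, and
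for large $C$ it is at most $0$ at the vertical generators. At a horizontal generator it
equals $\delta_r$, which is $0$ or $1$, because every generator of $R'$ is either $a+b$
or a generator of $R$. Call a two-dimensional face $\cone(x,e)$ of such a $\sigma$
\emph{bad} if $\zeta(x)<0<\zeta(e)$. Choose a bad face with $\zeta(x)$ as small as
possible, and subdivide at $x+e$. The new vertical generator has value
$\zeta(x)+1\le0$, so fewer bad faces of the subdivided cones attain the smallest value.
After finitely many steps none are bad. Then $\zeta$ does not change sign on any of the
subdivided cones, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:down}]
Apply Lemma~\ref{L:lift}(2), with $\rho=0$ and $r=b$, to the given subdivision $\Sigma$.
Now $\max(\zeta,0)$ is linear on every cone. It equals $1$ at $b$ and $c$, and $0$ at all
other generators. The cones containing neither $b$ nor $c$ form a subfan $\Sigma^-$ with
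support $|\Phi|\cap\{\zeta\le0\}$. Let $L$ consist of the $\tau\in\Sigma^-$ which span a
cone of $\Sigma$ together with $b$ or with $c$. By continuity, $\zeta$ vanishes on the
cones of $L$. Set
\[\Sigma^*=\Sigma^-\cup\{\tau+\R_{\ge0}b:\tau\in L\}.\]
For $u\in|L|$ we have $\zeta(u+\lambda b)=\lambda$, so the point $u+\lambda b$ determines
$\lambda$ and $u$. It follows that $\Sigma^*$ is a fan. Since $\zeta$ is integer-valued on
$N$, every lattice point of $\tau+\R_{\ge0}b$ has an integer coefficient at $b$. Thus
$\Sigma^*$ is semistable. Its horizontal part is obtained from $R'$ by replacing $c$ by
$b$, and so equals $R$.

It remains to see that $\Sigma^*$ subdivides $\Phi$. A cone of $\Phi$ which contains $c$
also contains $b$, because $R$ subdivides $\Phi_0$. Hence each new cone lies in a cone
of $\Phi$, and every cone of $\Phi$ meeting $\{\zeta>0\}$ contains $b$. Let $v$ be in the
relative interior of $\pi\in\Phi$, with $\zeta(v)>0$. If $v-\lambda b$ lay on a proper
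face of $\pi$ for some $0\le\lambda<\zeta(v)$, that face would contain $b$, and hence
$v$. So all these points lie in $\pi$, and each belongs to a cone of $\Sigma$ containing
$b$ or $c$. Their limit $v-\zeta(v)b$ has $\zeta=0$, and so lies in $|L|$. Therefore
$v\in|\Sigma^*|$.
\end{proof}

\begin{theorem}\label{T:fan}
If a fan $\Phi$ has a thin subdivision, then every smooth subdivision $R$ of $\Phi_0$ is
the horizontal part of a semistable subdivision of $\Phi$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the output of Algorithm~\ref{A:thin}. De Concini and Procesi showed that
a smooth fan can be made to refine any given subdivision of it by successive star
subdivisions at sums of two generators of a cone \cite{DP}. Obtain in this way, from
$R$, a smooth fan $R''$ which refines $\Sigma_0$. The horizontal subdivision of $\Sigma$
by $R''$ has all $\Gamma_\sigma=0$, so it is semistable. Now apply
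Proposition~\ref{P:down} repeatedly to return from $R''$ to $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
In each case $S^{(k-2)}$ has dimension at most two, so a regular triangulation using all
its lattice points is unimodular. Apply Lemma~\ref{L:start}, and then
Theorem~\ref{T:fan} with $\Phi=\Pi'$. If we stop at the fiber fan $R''$, every
subdivision we have made is projective.
\end{proof}

\section{Obstructions to semistability}\label{S:obstruct}

To exclude resolutions which are not toric, we compare orders of vanishing of the
holomorphic volume form. This is the method of the essential skeleton, due to Kontsevich
and Soibelman and developed by Musta\c{t}\u{a}, Nicaise, and Xu \cite{KoSo,MN,NX}.

A \emph{divisor over} $X$ is a prime divisor $E$ on a smooth model, identified with its
strict transforms. Let $B$ be a simple normal crossing divisor on a smooth model $Y$. A
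\emph{stratum} $Z$ is a connected component of an intersection of components
$B_1,\dots,B_r$ of $B$, with $r\ge1$. Positive integers $b_1,\dots,b_r$ with greatest
common divisor $1$ define, by weighted blowup, a \emph{monomial} divisor $E_{Z,b}$ with
center $Z$ along which $B_i$ has order $b_i$. We use a standard fact about log
discrepancies (see \cite[Section 5]{JM}): if a top-degree form $\eta$ has divisor $W$ as
a section of $K_Y+B$, then
\begin{equation}\label{E:snc}
1+\ord_E\eta\ge\ord_EW,
\end{equation}
with equality if and only if $E$ is monomial.

Let $\Omega$ be the residue on $X$ of $F^{-1}$ times the invariant volume form of the
torus. It generates $K_X$. Define $a(E)\in\Z$ and $n(E)\in N$ by
\[a(E)=1+\ord_E\Omega,\qquad \langle m,n(E)\rangle=\ord_E\chi^m\quad(m\in M).\]
Note that $h(n(E))=\ord_Et$.

\begin{lemma}\label{L:val}
Let $E$ be a divisor over $X$.
\begin{enumerate}
\item We have $n(E)\in|\Pi'|$ and $a(E)\ge\psi(n(E))$. If equality holds, we call $E$
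\emph{toric}, and then $n(E)$ is primitive.
\item Let $n$ be primitive, with $h(n)>0$, and in the relative interior of
$\sigma\in\Pi'$. Taking centers on $X$ gives a bijection between the toric divisors with
$n(E)=n$ and the components of $X\cap O_\sigma$.
\item On any smooth model $Y$ the form $\Omega$ is holomorphic, and
\begin{equation}\label{E:sum}
n(E)=\sum\nolimits_C\ord_E(C)\,n(C),
\end{equation}
where $C$ runs over the prime divisors of $Y$ containing the center of $E$. If $Y\to X$
is a morphism and $n(E)\in\sigma\in\Pi'$, then all these $n(C)$ lie in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth subdivision $\Sigma$ of $\Pi'$, with generators $v_i$. The toric boundary
cuts out a simple normal crossing divisor $B=\sum B_i$ on $X_\Sigma$. The function $F$ has
a pole of order $\psi(v_i)$ along the divisor of $v_i$. So $\Omega$, as a section of
$K_{X_\Sigma}+B$, has divisor $\sum\psi(v_i)B_i$. Also $n(E)=\sum\ord_E(B_i)v_i$, and the
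$v_i$ which occur span a cone of $\Sigma$. Now (1) follows from \eqref{E:snc}, and the
toric divisors are the monomial ones. This gives (2), because each orbit of $V_\Sigma$
maps onto an orbit of $V_{\Pi'}$ with a connected torus as fiber.

Since $\psi(v_i)\ge1$, the form $\Omega$ is holomorphic on $X_\Sigma$, and hence on every
smooth model. Equation \eqref{E:sum} follows by applying $\ord_E$ to the divisor of
$\chi^m$ on $Y$. If $n(E)\in\sigma$, the center of $E$ on $X$ meets the affine chart of
$\sigma$. When $Y\to X$ is a morphism, so does the image of each $C$, and thus
$n(C)\in\sigma$.
\end{proof}

\begin{proposition}\label{P:nec}
Let $\Diamond$ be a top of any dimension $k\ge3$.
\begin{enumerate}
\item If $X$ has a semistable model, then $\Diamond$ is short.
\item If $X$ has a semistable resolution, then $S^{(k-2)}$ has a unimodular
triangulation.
\item If $X$ has a semistable resolution and $\sigma\in\Pi'$, then every lattice point
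of $\sigma$ is a sum of lattice points of $\sigma$ of height at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the model, and let $W\ge0$ be the divisor of $\Omega$ on $Y$. As a section of
$K_Y+Y_0$, the form $\Omega/t$ has divisor $W$. By \eqref{E:snc},
\begin{equation}\label{E:ess}
a(E)-h(n(E))\ge\ord_EW\ge0 .
\end{equation}
For a toric divisor attached to a vertex $n$ of $\Diamond$ of positive height, this gives
$1-h(n)\ge0$, which proves (1).

For (3), we may assume the lattice point is primitive and has positive height. It is
then $n(E)$ for some $E$. Apply \eqref{E:sum}, noting that $h(n(C))=\ord_Ct\le1$.

For (2), call $E$ \emph{essential} if $a(E)=h(n(E))$. We describe these divisors in two
ways. By \eqref{E:snc} and \eqref{E:ess}, they are the $E_{Z,b}$ for which the stratum
$Z$ of $Y_0$ is not contained in $W$. On the other hand $\psi\ge h$, with equality
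exactly on the cone over $S\times\{1\}$. So they are also the toric divisors with $n(E)$
in the cone $K$ over $S^{(k-2)}\times\{1\}$.

For each $(k-1)$-dimensional cone $\sigma\subset K$ of $\Pi'$, choose one point of the
finite set $X\cap O_\sigma$. Discard the strata $Z\not\subset W$ which map to one of the
other points of these sets, and call the remaining strata $Z\not\subset W$
\emph{retained}. For smaller cones in $K$ other than $0$, the set $X\cap O_\sigma$ is
connected. By Lemma~\ref{L:val}, the map $(Z,b)\mapsto n(E_{Z,b})$ is therefore a
bijection from the pairs with $Z$ retained to the primitive vectors of $K$.

Let $Z$ be retained, let $B_1,\dots,B_r$ be the components of $Y_0$ containing it, and
put $n_i=n(B_i)$. By Lemma~\ref{L:val}(3), the vectors $n(C)$ with $C\supset Z$ lie in the
cone over a single face of $S^{(k-2)}$. Those of height zero vanish, so \eqref{E:sum}
becomes
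\[n(E_{Z,b})=b_1n_1+\dots+b_rn_r .\]
This vector is primitive for every choice of $b$. Hence the $n_i$ are linearly
independent modulo every prime, and form part of a basis of $N$. They have height one,
so they are the vertices of a unimodular simplex $T_Z$ in a face of $S^{(k-2)}$.

By our bijection, each rational point of $S^{(k-2)}$ lies in the relative interior of
exactly one $T_Z$. A stratum containing a retained stratum is retained, so the finite
collection of simplices $T_Z$ is closed under taking faces. It is the required
triangulation.
\end{proof}

The next two examples prove Theorem~\ref{T:main}(2).

\begin{example}[$k\ge5$ and $s\ge3$]
Let $N_0=\Z^{k-1}$ and $\Delta=\conv(\pm e_i)$. The general fiber is a smooth
hypersurface of degree $(2,\dots,2)$ in $(\PP^1)^{k-1}$. Put
\[T=\conv(0,\,e_1+e_2,\,e_1+e_3,\,e_2+e_3),\qquad S=T+[0,e_4]+\dots+[0,e_s].\]
Every edge of $S$ is parallel to some $e_i$ or $e_i\pm e_j$. The hyperplanes $m_i=0$ and
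$m_i=\pm m_j$ cut the cube $\Delta^\circ$ into lattice simplices, and
$\min_S\langle m,\cdot\rangle$ is linear on each. By Lemma~\ref{L:top},
$\Diamond(\Delta,S)$ is a top. The face $T$ of $S$ has normalized volume two and only
four lattice points, so it has no unimodular triangulation. By
Proposition~\ref{P:nec}(2), there is no semistable resolution.
\end{example}

\begin{example}[$k\ge6$ and $s=2$]
First let $k=6$. Let $N_0=\Z^6/\Z(1,1,1,1,8,12)$, and let $v_1,\dots,v_6$ be the images
of the basis vectors. The simplex $\Delta=\conv(v_i)$ is reflexive, since each weight
divides $24$. Subdivide its fan at $u=\frac14(v_1+\dots+v_4)=-2v_5-3v_6$. The maximal
cones are then spanned by three of $v_1,\dots,v_4$ and two of $u,v_5,v_6$. Subdividing at
the remaining boundary lattice points of the reflexive triangle $\conv(u,v_5,v_6)$ gives
a complete smooth fan. Thus there is a crepant fiber fan.

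Let $S=\conv(v_1,v_2,v_3)$, and use coordinates $m_i=\langle m,v_i\rangle$ on $M_0$. The
domains of linearity of $\min(m_1,m_2,m_3)$ form the stellar subdivision of
$\Delta^\circ$ at the lattice point $(7,7,7,-1,-1,-1)$. So $\Diamond(\Delta,S)$ is a top.
Put $x_i=(v_i,1)$. The functional $((3,3,3,-1,-1,0),-4)$ supports a face of the top with
vertices $x_1,x_2,x_3,v_4,v_5$, and the cone $\sigma$ over this face belongs to $\Pi'$.

In terms of these generators, the lattice vectors in $\spn\sigma$ have coefficients
congruent to $\frac j{12}(1,1,1,1,8)$ modulo $\Z^5$, with $j/4\in\Z$ because the height
is an integer. The nonzero ones with all coefficients in $[0,1)$ are
\[n_1=\tfrac13(1,1,1,1,2),\qquad n_2=\tfrac13(2,2,2,2,1).\]
Since $n_2-n_1\notin\sigma$, the vector $n_2$ is not a sum of two nonzero lattice points
of $\sigma$. It has height two, so Proposition~\ref{P:nec}(3) excludes a semistable
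resolution.

For $k>6$, replace $N_0$ by $N_0\oplus\Z^{k-6}$ and $\Delta$ by $\conv(\Delta,\pm e_i)$.
This multiplies $\Delta^\circ$ by a cube and the smooth toric variety by
$(\PP^1)^{k-6}$. The same $S$ and $\sigma$ work.
\end{example}

\section{Semistable resolutions for Calabi-Yau threefolds}\label{S:three}

When $k=5$ we can avoid horizontal subdivisions, and so keep both projectivity and the
Calabi-Yau fibers. The parallelogram in the next proof is the ``fundamental square'' of
an empty tetrahedron. The idea of triangulating along a monotone path through its
lattice points comes from \cite{KS,SZ}. There, two such paths must be compatible. Here
one path suffices, because on the other side of the square we can use induction.

\begin{lemma}\label{L:wedge}
A short fan whose singular cones are all wedges has a projective semistable subdivision
with the same horizontal part.
\end{lemma}

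\begin{proof}
Let $\ell$ be the function which is linear on each cone, $1$ at the horizontal
generators, and $0$ at the vertical ones. Let $\mathcal A$ consist of the generators and
the lattice points with $h=\ell=1$. Cut every cone along $h=\ell$. Each piece is spanned
by points of $\mathcal A$.

Let $\cone(x,y,z,w)$ be a wedge of index $q>1$. The lattice in its span is
$\Z x\oplus\Z z\oplus\Lambda$, where $\Lambda$ is the part with $h=\ell=0$. The primitive
vectors $y-x$ and $w-z$ generate a subgroup of index $q$ in $\Lambda$. The slice
$h=\ell=1$ of the wedge is the parallelogram
\[Q=\{x+z+\alpha(y-x)+\beta(w-z):0\le\alpha,\beta\le1\}.\]
Its lattice points are its corners and $q-1$ interior points, one with $\beta=i/q$ for
each $0<i<q$. Give these interior points the weight $\beta^2-\beta$, in every singular
wedge, and give all other points of $\mathcal A$ weight zero. A small generic
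perturbation of the weights induces compatible regular triangulations of the pieces,
which refine the unperturbed subdivisions \cite[Section 2.3]{DRS}. We obtain a
projective short subdivision with the same horizontal part. By strict convexity of
$\beta^2-\beta$, every lattice point of $Q$ is a generator.

In a smooth cone, the points of $\mathcal A$ are the generators and the sums of a
vertical and a horizontal generator. Their matrix consists of an identity matrix and the
incidence matrix of a bipartite graph. It is totally unimodular, so the new cones are
smooth. In a singular wedge there are three kinds of new maximal cones, where $p,p'$
denote lattice points of $Q$.
\begin{enumerate}
\item A cone with three generators in $Q$ is smooth. Their triangle contains no other
lattice point, so their differences generate $\Lambda$.
\item The cone $\cone(x,y,p,p')$ has index $q\,|\beta(p)-\beta(p')|$. The linear function
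supporting its unperturbed cell vanishes at $x$ and $y$, so on $Q$ it is an affine
function of $\beta$. It is at most $\beta^2-\beta$ at every $\beta=i/q$, with equality
at $p$ and $p'$. Thus $|\beta(p)-\beta(p')|=1/q$, and the cone is smooth.
\item The cone $\cone(p,p',z,w)$ is a wedge, since $p'-p$ is primitive and the
coefficients of $z$ and $w$ sum to $\ell-h$. Its index is $q\,|\alpha(p)-\alpha(p')|$.
Here the supporting function on $Q$ is an affine function of $\alpha$. If the index were
$q$, this function would vanish at $\alpha=0$ and $\alpha=1$, and so would exceed the
negative interior weights. Hence the index is less than $q$.
\end{enumerate}
Proper faces of wedges are smooth. So the singular cones are again wedges, and we finish
by induction on the largest index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:five}]
Proposition~\ref{P:nec} shows that (1) implies (2). Lemma~\ref{L:start} and
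Theorem~\ref{T:fan} show that (2) implies (3), and (3) clearly implies (1). If the
triangulation is regular, the subdivision of Lemma~\ref{L:start} is projective, and its
horizontal part is a crepant fiber fan. Apply Lemma~\ref{L:wedge} to it.
\end{proof}

Our criterion also controls base change. Call a lattice tetrahedron $T$ \emph{empty} if
its only lattice points are its vertices. We use two results from \cite{SZ}, which
builds on \cite{KS}. First, if $T$ is empty and $d\notin\{1,2,3,5,7,11\}$, then $dT$ has
a unimodular triangulation whose boundary edges are parallel to edges of $T$. This
condition determines the triangulation of each facet. Second, if $T$ is the empty
tetrahedron whose cone is of type $\frac1q(1,-1,p,-p)$, then $2T$ has a unimodular
triangulation if and only if $p\equiv\pm1\pmod q$.

\begin{corollary}
Every five-dimensional short top gives a semistable degeneration of smooth Calabi-Yau
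threefolds after a base change of degree $4$, or of any degree outside
$\{1,2,3,5,7,11\}$. There is a five-dimensional short top which has no semistable
resolution after a base change of degree $2$.
\end{corollary}

\begin{proof}
Triangulate $S^{(3)}$ using all its lattice points. The triangulations of the dilated
simplices fit together to a unimodular triangulation of $(dS)^{(3)}$. Apply
Lemma~\ref{L:top} and Theorem~\ref{T:five} with a crepant fiber fan.

For the last assertion, let $N_0=(\Z^5+\Z\frac15(0,1,2,3,4))/\Z(1,1,1,1,1)$, and let
$S=\Delta$ be the convex hull of the images of the basis vectors. The polar has the
integral vertices $5e_i^*-(1,1,1,1,1)$. The domains in Lemma~\ref{L:top} are the pyramids
over its facets, so we have a top. The facets of $S$ are empty tetrahedra of type
$\frac15(1,-1,2,-2)$. Hence $(2S)^{(3)}$ has no unimodular triangulation.
\end{proof}

Finally, we consider models which need not map to $X$. It is known that the theorems of
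Kulikov, Persson, and Pinkham on K3 surfaces do not extend to arbitrary degenerations of
Calabi-Yau threefolds; see \cite{CvS} and its references. The next result shows that
they fail even for short tops. Its parity argument adapts \cite[Example 1.2]{SZ}.

Let $N_0=\Z^4+\Z g$, where $g=\frac12(1,1,1,1)$, and let $\Delta=\conv(\pm e_i)$. The
vertices of the cube $\Delta^\circ$ have even coordinate sum, so $\Delta$ is reflexive.
The general fiber is the quotient of a hypersurface of degree $(2,2,2,2)$ in $(\PP^1)^4$
by a free involution.

\begin{proposition}\label{P:models}
With this $\Delta$, each of the following summits defines a short top.
\begin{enumerate}
\item If $S=[0,e_1+e_2]$, then $X$ has a projective semistable resolution with smooth
Calabi-Yau general fiber. However, neither $X$ nor any finite base change of it has a
smooth model with trivial canonical bundle.
\item If $S=\conv(e_1,\dots,e_4)$ or $S=\Delta$, then $X$ has no semistable model.
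\end{enumerate}
\end{proposition}

\begin{proof}
The hyperplane $m_1+m_2=0$ cuts the cube into polytopes spanned by vertices of the cube.
So do the hyperplanes $m_i=m_j$. For $S=\Delta$, the domains of linearity are the pyramids
over the facets. Thus Lemma~\ref{L:top} applies in all three cases. All lattice points
of these tops lie in the proper sublattice $\Z^5\subset N$. In case (1) the same is true
after replacing $S$ by $dS$.

Let $Y$ be a smooth model, and let $W$ be the divisor of $\Omega$ on it. A prime divisor
$C\not\subset W$ has $a(C)=1$, so $\psi(n(C))\le1$ and $n(C)\in\Diamond\cap N\subset\Z^5$.
By \eqref{E:sum},
\begin{equation}\label{E:parity}
\ord_EW=0\quad\text{implies}\quad n(E)\in\Z^5 .
\end{equation}

In case (1), Theorem~\ref{T:five} gives the resolution. Now make a base change of any
degree $d\ge1$, and suppose a form $\Omega'$ generates $K_Y$. The function
$\Omega'/\Omega$ is holomorphic on the normal space $X$, and hence on $Y$. So $W=0$. The
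functional $((0,0,-1,-1),-1)$ supports the three-dimensional face
$\conv(dS\times\{1\},e_3,e_4)$ of the top. The cone over this face belongs to $\Pi'$ and
contains
\[(g,1)=\tfrac12\bigl((0,1)+(e_1+e_2,1)+(e_3,0)+(e_4,0)\bigr).\]
A toric divisor with $n(E)=(g,1)$ contradicts \eqref{E:parity}.

In case (2), the primitive vector $(g,2)$ lies in the cone over the three-dimensional
face $\conv(e_1,\dots,e_4)\times\{1\}$. A toric divisor with $n(E)=(g,2)$ has
$a(E)=h(n(E))=2$. If $Y$ were semistable, \eqref{E:ess} would give $\ord_EW=0$, again
contradicting \eqref{E:parity}.
\end{proof}

For the top in (1), the smoothness hypothesis of \cite[Theorem 2.2]{Short} fails for
every maximal refinement, before and after base change. By (2), the bound $s\le2$ for
threefolds remains sharp if we allow arbitrary semistable models. We do not know whether
the same is true of our criterion for individual tops.

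\begin{question}
If the hypersurface of a five-dimensional short top has a semistable model, must
$S^{(3)}$ have a unimodular triangulation?
\end{question}

\end{document}
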